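# Link-indecomposable components of arbitrary Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Li proved that if the coradical of a Hopf algebra $H$ is a Hopf subalgebra, then the link-indecomposable components of $H$ are the cosets of the component containing $1$. We prove a coset decomposition for every Hopf algebra over every field. From it we derive a necessary and sufficient condition for Li's conclusions. We verify this condition in characteristic zero when the square of the antipode is positive on the coradical, in particular for all involutory Hopf algebras. An explicit example shows that the coradical of such a Hopf algebra need not be a subalgebra.

## 1. Introduction

Let $H$ be a Hopf algebra over a field $k$, with coradical $H_0$ and antipode $S$. We do not assume that $S$ is injective or surjective. A Hopf subalgebra is a subbialgebra $A$ with $S(A)\subseteq A$.

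Let $\mathcal S$ be the set of simple subcoalgebras of $H$. The letters $C,D,E$ always denote members of $\mathcal S$. We write $C\sim D$ if $C$ and $D$ are linked, and $H_{(C)}$ for the link-indecomposable component containing $C$. The component containing $1$ is $H_{(1)}$.

### Previous results

Montgomery [Mon] described the components of pointed Hopf algebras. Li extended her description to Hopf algebras with the *dual Chevalley property*, meaning that $H_0$ is a Hopf subalgebra.

**Theorem** ([Li, Theorem 1.1]). *If $H$ has the dual Chevalley property, then for all $C,D\in\mathcal S$:*

- **(L1)** $H_{(C)}=CH_{(1)}=H_{(1)}C$;
- **(L2)** $H_{(C)}H_{(D)}\subseteq\sum_{E\subseteq CD}H_{(E)}$;
- **(L3)** $H_{(1)}$ *is a Hopf subalgebra.*

Li deduced that $H$ is a projective generator over $H_{(1)}$, and showed that (L1) and (L2) can fail without the hypothesis. He also proved (L3) when $k$ is algebraically closed, $S$ is bijective and $((H_{(1)})_0)^3\subseteq H_0$.

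Yu, Li and Liu showed that $H_{(1)}$ need not be normal [YLL, Example 6.1]. Yu [Yu, §3] extended Li's description to coquasi-Hopf algebras over an algebraically closed field, still assuming the dual Chevalley property.

Without that assumption, Xiong and Hu [XH, §3.1] proved that $H=H_0\,\mathcal C(H)=\mathcal C(H)H_0$ for finite-dimensional $H$. Here $\mathcal C(H)$ is the Hopf subalgebra generated by the coefficients of the injective hull of the trivial comodule.

### New results

Let $B$ be the smallest Hopf subalgebra containing $H_{(1)}$. Define two equivalence relations on $\mathcal S$:

- $\sim_r$ is generated by $\sim$ and the pairs $(C,D)$ with $1\in S(C)D$;
- $\sim_l$ is generated by $\sim$ and the pairs $(C,D)$ with $1\in DS(C)$.

**Theorem A.** *Let $H$ be any Hopf algebra over any field.*

1. *We have $B=\mathcal C(H)$, and for every $C\in\mathcal S$,*
$$CB=\sum_{D\sim_r C}H_{(D)},\qquad BC=\sum_{D\sim_l C}H_{(D)}.$$
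*Thus $H$ is the direct sum of the distinct cosets $CB$, and also of the distinct cosets $BC$. Moreover, $(BC)(DB)=\sum_{E\subseteq CD}BEB$.*

2. *Each $CB$ is a finitely generated projective generator as a right $B$-module, and so is each $BC$ as a left $B$-module. In particular, $H$ is a projective generator over $B$ on both sides.*

3. *$B$ is the smallest Hopf subalgebra $A$ such that $H$ is a faithfully flat left $A$-module and the coalgebra $H/HA^+$ is cosemisimple.*

The next theorem determines exactly when Li's conclusions hold.

**Theorem B.** *For any Hopf algebra over any field, the following are equivalent.*

- (a) *(L1) holds for all $C$.*
- (b) *(L2) holds for all $C,D$.*
- (c) *$H_{(C)}H_{(D)}=\sum_{E\subseteq CD}H_{(E)}$ for all $C,D$.*
- (d) *If $1\in S(C)D$ or $1\in DS(C)$, then $C\sim D$.*

*These conditions imply $H_{(1)}=B$, and hence (L3). If $S$ is bijective, it suffices to test $S(C)D$ in (d).*

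*Statement (L3) by itself holds if and only if, whenever $1\in S(C)D$ and one of $C,D$ lies in $H_{(1)}$, so does the other.*

We say that $H$ has the **coset property** if (a)–(d) hold. Under the dual Chevalley property, the hypothesis of (d) forces $C=D$ (Corollary 4.1), so Li's theorem is a special case. Theorems A(1) and B also hold for coquasi-Hopf algebras (Remark 4.4), and so cover Yu's setting.

The coset property holds for a large class of Hopf algebras with no assumption on products of simple subcoalgebras.

**Theorem C.** *Let $\operatorname{char}k=0$, and let $F$ be an ordered subfield of $\bar k$, such as $\mathbb Q$, or $\mathbb R$ when $k=\mathbb C$. Suppose that for every $C\in\mathcal S$ we have $S^2(C)=C$, and that all eigenvalues of $S^2|_C$ are positive elements of $F$. Then $H$ has the coset property.*

*In particular, (L1)–(L3) hold whenever $\operatorname{char}k=0$ and $S^2|_{H_0}=\mathrm{id}$.*

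For finite-dimensional complex Hopf algebras, $S^2|_{H_0}=\mathrm{id}$ is equivalent to the dual Chevalley property [AEG, Proposition 4.2]. This fails in infinite dimension, so even the involutory case of Theorem C goes beyond Li's theorem.

**Theorem D.** *Over an algebraically closed field of characteristic zero there is a finitely generated Hopf algebra with $S^2=\mathrm{id}$ that is generated by its coradical, does not have the dual Chevalley property, and has infinitely many components. Its components are the homogeneous parts of a $\mathbb Z$-grading.*

**Origin of the methods.** Tensoring with the injective hull of the trivial comodule is a classical device; see [AD] and [XH]. The use of a bimodule projection onto a Hopf subalgebra follows Chirvasitu [Chi] and Li. The partial traces in Section 6 are in the spirit of Bernstein [Ber]. The example uses Manin's relations; see [CFR].

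## 2. Preliminaries

Comodules are right comodules, and $\operatorname{Hom}$ means comodule maps. We write $\operatorname{cf}(M)$ for the coefficient coalgebra of $M$, and $I(M)$ for its injective hull. Put $I=I(k)$. Let $X_C$ be the simple comodule with coefficient coalgebra $C$. We use the following standard facts.

**(F1) Coefficients.** A subcoalgebra $T$ satisfies $\operatorname{cf}(T)=T$. For comodules $M,N$ and a finite-dimensional comodule $X$,
$$\operatorname{cf}(M\otimes N)=\operatorname{cf}(M)\operatorname{cf}(N),\qquad \operatorname{cf}(X^*)=S(\operatorname{cf}(X)).$$
Furthermore,
$$C\subseteq\operatorname{cf}(M)\iff X_C\text{ is a subquotient of }M\iff\operatorname{Hom}(M,I(X_C))\neq0.$$
A comodule with socle $\bigoplus_i X_i$ embeds in $\bigoplus_i I(X_i)$.

**(F2) Blocks.** The components, also called *blocks*, are the indecomposable direct summands of the coalgebra $H$. The relation $\sim$ is generated by the pairs $(C,D)$ for which there is a non-split extension $0\to X_C\to M\to X_D\to0$ [Mon, §§1–2].

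If $H=\bigoplus_i T_i$ is any direct sum of subcoalgebras, every comodule decomposes naturally as $M=\bigoplus_i M_i$ with $\operatorname{cf}(M_i)\subseteq T_i$. The functors $M\mapsto M_i$ are exact, and there are no nonzero maps between summands with different indices. If the socle of $M$ lies in $M_i$, then $M=M_i$. In particular, $\operatorname{cf}(I)\subseteq H_{(1)}$.

**(F3) Duality.** For finite-dimensional $X$, the maps $\mathrm{ev}:X^*\otimes X\to k$ and $\mathrm{coev}:k\to X\otimes X^*$ are colinear. For arbitrary comodules $M,N$ they give natural isomorphisms
$$\operatorname{Hom}(M,X\otimes N)\cong\operatorname{Hom}(X^*\otimes M,N),$$
$$\operatorname{Hom}(M\otimes X,N)\cong\operatorname{Hom}(M,N\otimes X^*).$$
Neither requires $S$ to be bijective.

**(F4) Symmetry.** $H^{\mathrm{op,cop}}$ is a Hopf algebra with antipode $S$. It has the same subcoalgebras, components and Hopf subalgebras as $H$, and hence the same $B$. Passing to it interchanges $\sim_r$ and $\sim_l$.

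## 3. The coset decomposition

For a $\sim_r$-class $\alpha$, put $H_\alpha=\sum_{D\in\alpha}H_{(D)}$. Then $H=\bigoplus_\alpha H_\alpha$.

**Lemma 3.1.** *The comodule $X_C\otimes I$ contains a copy of $I(X_C)$. It contains a copy of $X_D$ if and only if $1\in S(C)D$.*

*Proof.* By (F3), $\operatorname{Hom}(-,X_C\otimes I)\cong\operatorname{Hom}(X_C^*\otimes-,I)$. This functor is exact, so $X_C\otimes I$ is injective. It contains $X_C\otimes k=X_C$, and hence $I(X_C)$.

By (F1), the same functor is nonzero on $X_D$ exactly when $k1\subseteq\operatorname{cf}(X_C^*\otimes X_D)=S(C)D$. ∎

**Lemma 3.2.** *$H_\alpha\,\mathcal C(H)\subseteq H_\alpha$ for every $\alpha$.*

*Proof.* Let $R$ be the sum of all subcoalgebras $U$ such that $H_\alpha U\subseteq H_\alpha$ for all $\alpha$. Both $k1$ and $R^2$ are such subcoalgebras, so $R$ is a subbialgebra. It suffices to show that $S(R)\subseteq R$ and $\operatorname{cf}(I)\subseteq R$.

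Let $U\subseteq R$ be a finite-dimensional subcoalgebra, regarded as a comodule. For $\beta\ne\alpha$, put $N=(H_\alpha\otimes U^*)_\beta$. Since $\operatorname{cf}(N\otimes U)\subseteq H_\beta$, we have
$$\operatorname{Hom}(N,H_\alpha\otimes U^*)\cong\operatorname{Hom}(N\otimes U,H_\alpha)=0.$$
Thus $N=0$ for all $\beta\neq\alpha$, which says that $H_\alpha S(U)\subseteq H_\alpha$. Hence $S(R)\subseteq R$.

If $C\in\alpha$, the socle of $X_C\otimes I$ is an $H_\alpha$-comodule by Lemma 3.1. By (F2), so is $X_C\otimes I$. Induction on length shows that $M\otimes I$ is an $H_\alpha$-comodule for every finite-dimensional $H_\alpha$-comodule $M$. Therefore $H_\alpha\operatorname{cf}(I)\subseteq H_\alpha$. ∎

**Lemma 3.3.** *A subcoalgebra $T$ with $T\,\mathcal C(H)\subseteq T$ is a sum of some of the $H_\alpha$.*

*Proof.* By Lemma 3.1,
$$C\subseteq T\ \Longrightarrow\ \operatorname{cf}(I(X_C))\subseteq C\operatorname{cf}(I)\subseteq T.\tag{1}$$

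Write $C\to D$ if $X_D$ is a subquotient of $X_C\otimes I$, that is, if $D\subseteq C\operatorname{cf}(I)$. We claim that in this case $C\subseteq T$ if and only if $D\subseteq T$.

One direction is (1). For the other, suppose $D\subseteq T$. Choose a finite-dimensional subcomodule $M\subseteq I$ with $D\subseteq C\operatorname{cf}(M)$. Then
$$0\ne\operatorname{Hom}(X_C\otimes M,I(X_D))\cong\operatorname{Hom}(X_C,I(X_D)\otimes M^*).$$
Using (1) for $D$, we obtain
$$C\subseteq\operatorname{cf}(I(X_D))\,S(\operatorname{cf}(M))\subseteq T\,\mathcal C(H)\subseteq T.$$
This proves the claim.

By Lemma 3.1, $C\to D$ holds if $1\in S(C)D$. It also holds if there is a non-split extension $0\to X_C\to N\to X_D\to0$, because $N$ then embeds in $I(X_C)$. Consequently, the simple subcoalgebras of $T$ form a union of $\sim_r$-classes.

If $\alpha$ is one of these classes, then $H_\alpha$ embeds in a direct sum of comodules $I(X_C)$ with $C\in\alpha$. So $H_\alpha=\operatorname{cf}(H_\alpha)\subseteq T$ by (1). For any other class, $T\cap H_\alpha$ has no simple subcoalgebra and is zero. Since $T=\bigoplus_\alpha(T\cap H_\alpha)$, the lemma follows. ∎

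**Proof of Theorem A(1).** Lemma 3.3 with $T=\mathcal C(H)$ gives $H_{(1)}\subseteq\mathcal C(H)$. Since also $\operatorname{cf}(I)\subseteq H_{(1)}$, we get $B=\mathcal C(H)$.

Let $C\in\alpha$. Lemma 3.2 gives $CB\subseteq H_\alpha$, and Lemma 3.3 with $T=CB$ gives equality. The formula for $BC$ follows from (F4).

Any subcoalgebra $T$ satisfies $T\subseteq\sum_{E\subseteq T}H_{(E)}\subseteq\sum_{E\subseteq T}EB$. Hence
$$TB=\sum_{E\subseteq T}EB.\tag{2}$$
Taking $T=CD$ and multiplying on the left by $B$ gives the product formula. ∎

In particular, $H=H_0B=BH_0$. This extends the factorization of Xiong and Hu to all Hopf algebras.

## 4. The criterion

**Proof of Theorem B.** Assume (d). Then $\sim$, $\sim_r$ and $\sim_l$ coincide, so Theorem A(1) gives $H_{(C)}=CB=BC$. Taking $C=k1$ gives $H_{(1)}=B$, and (a) follows. By (2),
$$H_{(C)}H_{(D)}=CBDB=CDB=\sum_{E\subseteq CD}H_{(E)}.$$
This is (c), which implies (b).

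Conversely, each of (a) and (b) implies
$$CH_{(1)}\subseteq H_{(C)}\quad\text{and}\quad H_{(1)}C\subseteq H_{(C)}\qquad\text{for all }C.$$
If $1\in S(C)D$, then Lemma 3.1 gives $D\subseteq C\operatorname{cf}(I)\subseteq CH_{(1)}\subseteq H_{(C)}$. Thus $C\sim D$. The case $1\in DS(C)$ follows from (F4). This proves (d).

Now suppose that $S$ is bijective and that $1\in S(C)D$ implies $C\sim D$. Then $\sim_r$ equals $\sim$, so $H_{(C)}=CH_{(1)}$ for all $C$. The antipode permutes the simple subcoalgebras and the components, and it reverses products. Applying it gives the other half of (a).

Finally, (L3) is equivalent to $H_{(1)}=B$. By Theorem A(1), this means that the $\sim$-class of $k1$ is a full $\sim_r$-class, which is the stated condition. ∎

**Corollary 4.1** (Li). *The dual Chevalley property implies the coset property.*

*Proof.* The comodules $X_C^*\otimes X_D$ and $X_D\otimes X_C^*$ are semisimple. If $1\in S(C)D$, then
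$$0\neq\operatorname{Hom}(X_C^*\otimes X_D,k)\cong\operatorname{Hom}(X_D,X_C).$$
If $1\in DS(C)$, then
$$0\neq\operatorname{Hom}(k,X_D\otimes X_C^*)\cong\operatorname{Hom}(X_C,X_D).$$
In both cases $C=D$. ∎

More generally, the cosemisimple Hopf subalgebra $H_0$ in Li's theorem can be replaced as follows.

**Corollary 4.2.** *If a Hopf subalgebra $J\supseteq H_0$ has the coset property, then so does $H$.*

*Proof.* $J$ and $H$ have the same simple subcoalgebras, with the same products $S(C)D$ and $DS(C)$. Simple subcoalgebras linked in $J$ are linked in $H$. So (d) passes from $J$ to $H$. ∎

**Example 4.3.** Let $K$ be the eight-dimensional complex Hopf algebra generated by a grouplike $g$ and an element $x$, with
$$g^4=1,\quad x^2=1-g^2,\quad gx=-xg,\quad\Delta(x)=x\otimes g+1\otimes x.$$
As an algebra, $K$ has two blocks: Sweedler's algebra $K/(g^2-1)$ and $K/(g^2+1)\cong M_2(\mathbb C)$. They are distinguished by the sign of the central grouplike $g^2$. Signs multiply under tensor products, so $K^*$ satisfies (b).

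The two-dimensional simple $K$-module is projective. Its tensor square is a nonzero projective module over Sweedler's algebra, and so is not semisimple. Thus $K^*$ lacks the dual Chevalley property. By Corollary 4.2, every Hopf algebra whose coradical generates a copy of $K^*$ nevertheless satisfies (L1)–(L3).

**Remark 4.4** (Coquasi-Hopf algebras). The proofs of Theorems A(1) and B and of Corollaries 4.1 and 4.2 use only (F1)–(F4) and products of subcoalgebras.

For a coquasi-Hopf algebra, comodules still form a monoidal category, and finite-dimensional comodules have left duals, with the coefficient formulas in (F1); see [Yu, §2.2]. This gives (F3). It also shows that products of subcoalgebras are associative and are reversed by $S$. The remaining parts of (F1) and (F2) concern only the coalgebra. Finally, $H^{\mathrm{op,cop}}$ is again a coquasi-Hopf algebra with the same map $S$.

These four results therefore hold for all coquasi-Hopf algebras, with the same proofs. Here "Hopf subalgebra" means a subcoalgebra containing $1$ and closed under multiplication and $S$.

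## 5. Projectivity and the cosemisimple quotient

By Theorem A(1), $B$ is a sum of components. Let $B'$ be the sum of the remaining components. It is the sum of the cosets $CB\neq B$, and also of the cosets $BC\ne B$. Hence the projection $p:H=B\oplus B'\to B$ is a $B$-bimodule map.

Put $e=\varepsilon\circ p$. Since $B$ and $B'$ are subcoalgebras, $p(h)=\sum e(h_1)h_2$. Moreover, $e$ vanishes on $B^+H$ and on $HB^+$.

Let $\overline H=H/HB^+$. Since $S(HB^+)\subseteq B^+H$, the formula
$$\omega(\bar x,\bar y)=e(S(x)y)$$
defines a bilinear form on $\overline H$. It satisfies
$$\sum\omega(\bar h_1,\bar h_2)=\varepsilon(h),\tag{3}$$
$$\sum x_1\,p(S(x_2)y)=\sum e(S(x_3)y_1)\,x_1S(x_2)y_2=\sum\omega(\bar x,\bar y_1)\,y_2.\tag{4}$$

**Proof of Theorem A(2).** Choose a linear section $s:\overline H\to H$ of the quotient map. Define
$$\tau:H\otimes H\to H\otimes B,\qquad\tau(x\otimes y)=\sum x_1\otimes p(S(x_2)y),$$
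$$\sigma:H\to H\otimes B,\qquad\sigma(h)=\sum\tau\big(s(\bar h_1)\otimes h_2\big).$$
Let $B$ act on the right on the last tensor factor. Then $\tau$ is $B$-linear. So is $\sigma$, because $\overline{hb}=\varepsilon(b)\bar h$ for $b\in B$.

By (4) and (3), multiplication $H\otimes B\to H$ sends $\sigma(h)$ to
$$\sum\omega(\bar h_1,\bar h_2)h_3=h.$$
Thus $H$ is a direct summand of the free right $B$-module $H\otimes B$. Its direct summand $CB$ is therefore projective. It is finitely generated because $\dim C<\infty$.

For $x\in H$, the map $CB\to B$, $h\mapsto p(S(x)h)$, is right $B$-linear. Choose $c\in C$ with $\varepsilon(c)=1$. Then $\sum p(S(c_1)c_2)=1$, so the trace ideal of $CB$ is $B$. Hence $CB$ is a generator. The left-handed statements follow from (F4). ∎

**Proof of Theorem A(3).** By part (2), $H$ is faithfully flat over $B$. Projecting (4) to $\overline H$ gives
$$\sum\bar x_1\,\omega(\bar x_2,\bar y)=\sum\omega(\bar x,\bar y_1)\,\bar y_2.\tag{5}$$
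Let $N\subseteq M$ be $\overline H$-comodules, and let $q:M\to N$ be a linear projection. Put
$$\tilde q(m)=\sum q(m_0)_0\;\omega\big(q(m_0)_1,m_1\big).$$
By (3), $\tilde q$ is the identity on $N$. By (5),
$$\rho(\tilde q(m))=\sum q(m_0)_0\,\omega\big(q(m_0)_1,m_1\big)\otimes m_2=\sum\tilde q(m_0)\otimes m_1.$$
So $\tilde q$ is a colinear projection onto $N$, and $\overline H$ is cosemisimple.

Now let $A$ be any Hopf subalgebra with the two stated properties, and put $Q=H/HA^+$. Then $H$ is a $(Q,H)$-bicomodule. As $Q$ is cosemisimple, $H$ is the direct sum of its left $Q$-isotypic components, and these are right $H$-subcomodules. One of them is
$$A'=\Big\{h\in H:\ \sum\bar h_1\otimes h_2=\bar1\otimes h\ \text{ in }Q\otimes H\Big\}.$$
Thus $A'$ is an injective $H$-comodule containing $k1$, so it contains a copy of $I$.

The map $Q\otimes H\to H\otimes_AH$ given by $\bar x\otimes y\mapsto\sum x_1\otimes S(x_2)y$ is well defined. Applied to the equation defining $A'$, it gives $h\otimes1=1\otimes h$ for $h\in A'$.

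Hence the class of $h$ lies in the kernel of $H/A\to(H/A)\otimes_AH$. This map is injective by faithful flatness, so $A'\subseteq A$. Therefore $\operatorname{cf}(I)\subseteq A$, and $B=\mathcal C(H)\subseteq A$. ∎

## 6. Positivity of the square of the antipode

For a block $c$, let $\pi_c$ denote the natural projection of a comodule $M$ onto its summand $M_c$.

**Proof of Theorem C.** In Steps 1–3 we assume that $k$ is algebraically closed.

*Step 1: isomorphisms with the double dual.* Identify $M^{**}$, for finite-dimensional $M$, with the vector space $M$ carrying the coaction $(\mathrm{id}\otimes S^2)\rho$.

Let $X=X_C$. Since $S^2(C)=C$, the comodule $X^{**}$ is a $C$-comodule of the same dimension as $X$. So there is an isomorphism $\phi_X:X\to X^{**}$, which we regard as a linear operator on $X$.

Let $\mathbf x=(x_{ij})$ be the coefficient matrix of $X$. Its entries form a basis of $C$, and colinearity of $\phi_X$ says that
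$$S^2(\mathbf x)=\phi_X\,\mathbf x\,\phi_X^{-1}.$$
If $\phi_X$ has eigenvalues $\mu_i$, then $S^2|_C$ has eigenvalues $\mu_i/\mu_j$. Rescale $\phi_X$ so that $\mu_1=1$. All its eigenvalues are then positive elements of $F$.

*Step 2: traces detect blocks.* The functor $M\mapsto M^{**}$ is exact and fixes every simple comodule up to isomorphism. Hence $M$ and $M^{**}$ have the same block summands, as subspaces.

For simple $X,Y$, the operator $\phi_X\otimes\phi_Y$ is an isomorphism from $X\otimes Y$ to $X^{**}\otimes Y^{**}=(X\otimes Y)^{**}$. It therefore preserves each subspace $(X\otimes Y)_c$. Its eigenvalues, and those of its inverse, are positive. Put
$$t_c^{\pm}(X,Y)=\operatorname{tr}\big((\phi_X\otimes\phi_Y)^{\pm1}\pi_c\big).$$
For either sign, we conclude that
$$t_c^\pm(X,Y)\neq0\iff(X\otimes Y)_c\ne0.\tag{6}$$

*Step 3: partial traces are constant on blocks.* Fix a simple comodule $Y$ and a block $c$. For finite-dimensional $M$, let $z_M$ be the composite
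$$M\xrightarrow{1\otimes\mathrm{coev}}M\otimes Y\otimes Y^*\xrightarrow{\pi_c\otimes1}M\otimes Y\otimes Y^*\xrightarrow{1\otimes\phi_Y\otimes1}M\otimes Y^{**}\otimes Y^*\xrightarrow{1\otimes\mathrm{ev}}M,$$
where $\pi_c$ acts on $M\otimes Y$. This map is colinear and natural in $M$. On a simple comodule $X$ it is a scalar $\lambda_X$.

If $\lambda_X\ne\lambda_{X'}$, the eigenspaces of $z$ split every extension of $X$ by $X'$. So $\lambda_X$ depends only on the block of $X$.

As a linear map, $z_X$ is the partial trace over $Y$ of $(1\otimes\phi_Y)\pi_c$. Hence
$$t_c^+(X,Y)=\lambda_X\operatorname{tr}(\phi_X).\tag{7}$$

Next fix $X$ and $c$, and consider
$$M\xrightarrow{\mathrm{coev}\otimes1}X^*\otimes X^{**}\otimes M\xrightarrow{1\otimes\phi_X^{-1}\otimes1}X^*\otimes X\otimes M\xrightarrow{1\otimes\pi_c}X^*\otimes X\otimes M\xrightarrow{\mathrm{ev}\otimes1}M.$$
By the same argument, this acts on a simple comodule $Y$ by a scalar $\lambda'_Y$ depending only on the block of $Y$. It is the partial trace over $X$ of $\pi_c(\phi_X^{-1}\otimes1)$, so
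$$t_c^-(X,Y)=\lambda'_Y\operatorname{tr}(\phi_Y^{-1}).\tag{8}$$

The traces of $\phi_X$ and $\phi_Y^{-1}$ are nonzero. By (6)–(8), the set of blocks occurring in $X\otimes Y$ depends only on the blocks of $X$ and $Y$.

By exactness and local finiteness, every block occurring in $H_{(C)}\otimes H_{(D)}$ therefore occurs in $X_C\otimes X_D$. Taking coefficient coalgebras gives (L2), and Theorem B applies.

*Step 4: arbitrary fields of characteristic zero.* The coradical of $H\otimes\bar k$ is $H_0\otimes\bar k$, and $S^2$ permutes the simple summands of each $C\otimes\bar k$. On the sum of an orbit of length greater than one, $S^2$ would have trace zero, contradicting positivity. So $H\otimes\bar k$ satisfies the hypothesis, and has the coset property by Steps 1–3.

Suppose $1\in S(C)D$. A simple subcoalgebra of a sum of subcoalgebras lies in one of them. Hence $1\in S(C')D'$ for some simple subcoalgebras $C'\subseteq C\otimes\bar k$ and $D'\subseteq D\otimes\bar k$. These are linked, so $D'$ lies in the coalgebra direct summand $H_{(C)}\otimes\bar k$. Thus $C\sim D$.

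The case $1\in DS(C)$ is identical, so $H$ satisfies (d). ∎

The proof also gives a numerical refinement of the product formula.

**Corollary 6.1.** *Let $k$ be algebraically closed of characteristic zero, and suppose $S^2|_{H_0}=\mathrm{id}$. For simple comodules $X,Y$ and a block $c$, the ratio*
$$\frac{\dim(X\otimes Y)_c}{\dim X\,\dim Y}$$
*depends only on $c$ and the blocks of $X$ and $Y$.*

*Proof.* Take every $\phi_X$ to be the identity in (7) and (8). ∎

**Remark 6.2.** Neither characteristic zero nor positivity can be omitted from Theorem C.

In characteristic $3$, the function algebra of the symmetric group $S_4$ is involutory. The trivial and sign representations are linked. The two three-dimensional simple modules $X$ and $X\otimes\mathrm{sgn}$ are projective and non-isomorphic, so they are not linked. Thus (L2) fails.

Over $\mathbb C$, let $H=u_q(\mathfrak{sl}_2)^*$ with $q$ a primitive cube root of unity. The square of the antipode of $u_q(\mathfrak{sl}_2)$ is inner, so $S^2(C)=C$ for all $C$. The two-dimensional simple module is linked to the trivial module, but its tensor square contains the projective simple Steinberg module. Thus (L3) fails.

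## 7. Proof of Theorem D

Let $k$ be algebraically closed of characteristic zero.

**Construction.** Let $U$ be the algebra generated by the entries of two $3\times3$ matrices $u,v$, subject to
$$uv=vu=1,\qquad u^tv^t=v^tu^t=1.$$
It is an involutory Hopf algebra with
$$\Delta(u_{ij})=\sum_m u_{im}\otimes u_{mj},\qquad\Delta(v_{ij})=\sum_m v_{mj}\otimes v_{im},$$
$$\varepsilon(u_{ij})=\varepsilon(v_{ij})=\delta_{ij},\qquad S(u_{ij})=v_{ij},\qquad S(v_{ij})=u_{ij}.$$
This is the algebraic form of Wang's free unitary quantum group [Wan]. Every multiplicative $3\times3$ matrix $\mathbf x$ over an involutory Hopf algebra defines a Hopf map from $U$, by $u\mapsto\mathbf x$ and $v\mapsto S(\mathbf x)$.

Let $V$ have basis $w_1,w_2,w_3$ and coaction $\rho(w_j)=\sum_i w_i\otimes u_{ij}$. Let $\Lambda\subseteq V\otimes V$ be the space of skew-symmetric tensors. Let $N\subseteq U$ be the span of the coefficients $(f\otimes\mathrm{id})\rho(w)$, where $w\in\Lambda$ and $f\in\Lambda^\perp$. Explicitly, $N$ is spanned by the elements
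$$[u_{im},u_{jn}]-[u_{in},u_{jm}].\tag{9}$$

In a basis of $V\otimes V$ extending a basis of $\Lambda$, the space $N$ is spanned by an off-diagonal block of the coefficient matrix. So $N$ is a coideal. Since $S^2=\mathrm{id}$, the ideal generated by $N+S(N)$ is a Hopf ideal. Define
$$H=U/(N+S(N)).$$
This is a finitely generated involutory Hopf algebra, and $\Lambda$ is an $H$-subcomodule of $V\otimes V$. Put $\Sigma=(V\otimes V)/\Lambda$.

**The dual Chevalley property fails.** The elements (9) vanish on commuting entries, so there is a Hopf map $H\to\mathcal O(GL_3)$. The comodules $V,V^*,\Lambda,\Sigma$ are simple over $GL_3$, and hence over $H$. In particular, $H$ is generated by its coradical.

The only $GL_3$-stable complement of $\Lambda$ in $V\otimes V$ is the space of symmetric tensors. We show that this space is not an $H$-subcomodule.

Make the free algebra $k\langle\xi,\eta\rangle$ an involutory Hopf algebra by declaring $\xi$ and $\eta$ primitive. The matrix
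$$\begin{pmatrix}1&0&\xi\\0&1&\eta\\0&0&1\end{pmatrix}$$
is multiplicative, and the elements (9) vanish on it. Indeed, they are identically zero if $m=n$, and otherwise each commutator involves a scalar entry. We obtain a Hopf map $H\to k\langle\xi,\eta\rangle$.

Under the induced coaction on $w_3\otimes w_3$, the coefficient of $w_1\otimes w_2$ is $\xi\eta$, while that of $w_2\otimes w_1$ is $\eta\xi$. So the symmetric tensors are not stable.

Thus $V\otimes V$ is a non-split extension of $\Sigma$ by $\Lambda$. It follows that $H_0^2\not\subseteq H_0$, and that $\Lambda$ and $\Sigma$ lie in the same block.

**The components.** By Theorem C, $H$ has the coset property. The defining relations are homogeneous for $\deg u_{ij}=1$ and $\deg v_{ij}=-1$. So
$$H=\bigoplus_{n\in\mathbb Z}H[n].$$
Each $H[n]$ is a subcoalgebra, and is nonzero because it contains a monomial of counit $1$. In particular, $H_{(1)}\subseteq H[0]$. We prove that the $H[n]$ are exactly the components.

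Over $GL_3$, the module $\Lambda\otimes\Lambda^*$ is a sum of two simple modules of dimensions $1$ and $8$. The module
$$\Sigma\otimes\Lambda^*\cong\operatorname{Sym}^2V\otimes V\otimes{\det}^{-1}$$
is a sum of two simple modules of dimensions $10$ and $8$.

Let $d$ be the dimension of the $H_{(1)}$-summand of $\Lambda\otimes\Lambda^*$. That summand has the trivial comodule as a composition factor, so $d\in\{1,9\}$. By Corollary 6.1, the $H_{(1)}$-summand of $\Sigma\otimes\Lambda^*$ has dimension $2d$. It is a $GL_3$-submodule, so $2d\in\{0,8,10,18\}$. Hence $d=9$, and $\Lambda\otimes\Lambda^*$ is an $H_{(1)}$-comodule. Comparing $\Lambda^*\otimes\Lambda$ with $\Lambda^*\otimes\Sigma$ gives the same conclusion for $\Lambda^*\otimes\Lambda$.

Put $C=\operatorname{cf}(V)$. The coalgebra $C^2$ lies in the block of $\Lambda$. Applying the bijective antipode, we see that $S(C)S(C)$ lies in the block of $\Lambda^*$. Since $1$ belongs to both $CS(C)$ and $S(C)C$, formula (L2) gives
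$$CS(C)\subseteq C\,C\,S(C)\,S(C)\subseteq H_{(1)},\qquad S(C)C\subseteq S(C)\,S(C)\,C\,C\subseteq H_{(1)}.$$

The space $H[0]$ is the sum of all words in $C$ and $S(C)$ with equally many letters of each kind. A nonempty such word contains an adjacent pair $CS(C)$ or $S(C)C$, and this pair lies in $H_{(1)}$. By (L1), $H_{(1)}$ can be moved past the other letters. Induction on the length of the word gives $H[0]=H_{(1)}$.

Finally, if $D,E\subseteq H[n]$ are simple, then
$$E\subseteq DS(D)E\subseteq D\,H[0]=H_{(D)}.$$
So each $H[n]$ is a single component. ∎
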